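\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{defin}{Definition}[section]
\newtheorem{prop}[defin]{Proposition}
\newtheorem{prob}[defin]{Problem}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{corol}[defin]{Corollary}
\newtheorem{example}[defin]{Example}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{question}[defin]{Question}
\newtheorem{fact}[defin]{Fact}

\newcommand{\mO}{\mathcal{O}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\sone}{\mathsf{S}_1}
\newcommand{\gone}{\mathsf{G}_1}
\newcommand{\sfin}{\mathsf{S}_\mathrm{fin}}
\newcommand{\gfin}{\mathsf{G}_\mathrm{fin}}
\newcommand{\w}{\omega}
\newcommand{\rest}{\upharpoonright}
\newcommand{\One}{\textsc{One}}
\newcommand{\Two}{\textsc{Two}}

\title[Weak covering properties and their games]{The weak Menger and
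weak Rothberger properties are not characterized by their games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two players take turns on a topological space. In inning $n\in\w$ the
first one presents an open cover, from which the second one takes
finitely many sets; the second player wins if the union of all the
sets taken is dense. Babinkostova, Pansera and Scheepers asked whether
the first player can have a winning strategy on a weakly Menger space.

We show in ZFC that this happens on a ccc topological group of size
$\aleph_1$ all of whose finite powers are weakly Rothberger, and also
on a first-countable Tychonoff weakly Menger space. If only one set
may be taken per inning, it happens even on a Lindel\"of
\v{C}ech-complete weakly Rothberger space. Thus neither Hurewicz's
theorem nor Pawlikowski's theorem extends to the weak covering
properties.
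\end{abstract}

\maketitle

\section{Introduction}

A topological space $X$ is \emph{weakly Lindel\"of} if every open
cover of $X$ has a countable subfamily with dense union. This is a
common generalization of the Lindel\"of property and the countable
chain condition. Let $\mO$ be the collection of the open covers of
$X$, and let $\mD$ be the collection of the families of open sets
whose union is dense in $X$.

Two selective versions of this property were introduced by Daniels
\cite{daniels}. The space $X$ is \emph{weakly Menger}, or satisfies
$\sfin(\mO,\mD)$, if for every sequence $(\mU_n)_{n\in\w}$ of open
covers there are finite $\mF_n\subseteq\mU_n$ with
$\bigcup_{n\in\w}\mF_n\in\mD$. It is \emph{weakly Rothberger}, or
satisfies $\sone(\mO,\mD)$, if each $\mF_n$ can be taken to have a
single element. With $\mO$ in place of $\mD$, these are the classical
properties of Menger and Rothberger.

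If the covers are revealed one at a time, we obtain the game
$\gfin(\mO,\mD)$. In inning $n\in\w$, player \One{} presents
$\mU_n\in\mO$ and player \Two{} answers with a finite
$\mF_n\subseteq\mU_n$. The play goes to \Two{} if
$\bigcup_{n\in\w}\mF_n\in\mD$, and to \One{} if not. In
$\gone(\mO,\mD)$, each answer consists of one set. The games for other
pairs of collections are defined in the same way, and
$\One\uparrow\mathsf G$ means that \One{} has a winning strategy in
the game $\mathsf G$. A fixed sequence of covers is a special kind of
strategy, so
$$
\One\not\,\uparrow\gfin(\mO,\mD)\Longrightarrow\sfin(\mO,\mD)
\qquad\text{and}\qquad
\One\not\,\uparrow\gone(\mO,\mD)\Longrightarrow\sone(\mO,\mD).
$$

For the pair $(\mO,\mO)$, the converses of these implications are the
theorems of Hurewicz \cite{hurewicz} and Pawlikowski
\cite{pawlikowski}, two of the basic tools in the study of selection
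principles. Scheepers \cite{sch5} proved both converses for the pair
$(\mD,\mD)$. For the mixed pair $(\mO,\mD)$, they are known under
additional covering hypotheses, by Theorems 28 and 11 of \cite{bps}:

\begin{thm}[Babinkostova--Pansera--Scheepers \cite{bps}]
\label{thm.bps}
Let $X$ be a topological space.
\begin{itemize}
\item[$(a)$] If $X$ is Lindel\"of and weakly Menger, then
$\One\not\,\uparrow\gfin(\mO,\mD)$ on $X$.
\item[$(b)$] If $X$ is Menger and weakly Rothberger, then
$\One\not\,\uparrow\gone(\mO,\mD)$ on $X$.
\end{itemize}
\end{thm}

Whether these hypotheses are needed was left open.

\begin{question}[Babinkostova--Pansera--Scheepers \cite{bps}]
\label{q.bps}
\mbox{}
\begin{itemize}
\item[$(a)$] Is there a weakly Menger space on which
$\One\uparrow\gfin(\mO,\mD)$?
\item[$(b)$] To what extent is the Menger property needed in Theorem
\ref{thm.bps}$(b)$?
\end{itemize}
\end{question}

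Other questions from \cite{bps} were answered by Sakai \cite{sakai}.
Recently, Mezabarba and Monteiro \cite[Proposition 3.5]{mm} observed
that the proof of Theorem \ref{thm.bps}$(a)$ defeats every strategy
whose moves have countable subcovers. In \cite[Remark 3.7]{mm} they
point out that Sakai's examples do not decide Question
\ref{q.bps}$(a)$, and that its version for convergence spaces depends
on spaces with a dense set of isolated points.

In Section 2 we answer Question \ref{q.bps}$(a)$ affirmatively with a
topological group that is even weakly Rothberger (Example
\ref{ex.group}), so that both converses fail in a single space. Its
cardinality and its $\pi$-weight are the least possible. In Section 3
we turn to part $(b)$, and show that ``Menger'' cannot be weakened to
``Lindel\"of'' in Theorem \ref{thm.bps}$(b)$ (Example
\ref{ex.lindelof}). Section 4 deals with spaces in which the isolated
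points are dense. Among Tychonoff spaces of this kind the first
converse still fails, while the second one is independent of ZFC. Some
remaining problems are listed in Section 5.

The idea of building a space so that the outcomes of a prescribed
strategy are small comes from Scheepers \cite[pp.\ 250--251]{sch3},
who used it to separate countable strong fan tightness from its game.
For covering games, one has to arrange in addition that the moves of
the strategy cover the whole space, and the selection property must be
checked against arbitrary open covers.

We use standard notation. An ordinal is the set of its predecessors,
and $\w^2$ denotes the ordinal $\w\cdot\w$. The cardinal $\mathfrak d$
is the least size of a cofinal subset of ${}^\w\w$ in the pointwise
order. Everything is proved in ZFC unless a further hypothesis is
stated.

\section{An example concerning $\sone(\mO,\mD)$ and $\gfin(\mO,\mD)$}

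Our first example is weakly Rothberger for a strong reason, which we
isolate as a weak form of separability.

\begin{defin}
A space $X$ has property $(*)$ if, whenever a countable family
$\mN(x)$ of neighbourhoods of $x$ is given for each $x\in X$, there is
a countable $C\subseteq X$ with the following property: for every
nonempty open $V\subseteq X$ there is $x\in C$ such that $V$ meets
every member of $\mN(x)$.
\end{defin}

\begin{prop}
\label{prop.product}
Suppose that $X$ has property $(*)$. If $Y$ is weakly Rothberger
(resp.\ weakly Menger), then so is $X\times Y$. In particular, all
finite powers of $X$ are weakly Rothberger.
\end{prop}

\begin{proof}
We may assume that $X$ and $Y$ are nonempty. Let $(\mU_n)_{n\in\w}$ be
open covers of $X\times Y$; after refining them, they consist of
nonempty open rectangles. Partition $\w$ into infinite sets $I_j$,
$j\in\w$.

Let $x\in X$. For each $n$, the second sides of those rectangles in
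$\mU_n$ whose first side contains $x$ cover $Y$. So we can choose
one-element (resp.\ finite) families $\mF^x_n\subseteq\mU_n$ of such
rectangles so that, for each $j$, the second sides of the members of
$\bigcup_{n\in I_j}\mF^x_n$ have dense union in $Y$. Let $\mN(x)$
consist of the first sides of the members of
$\bigcup_{n\in\w}\mF^x_n$.

Take $C=\{x_j:j\in\w\}$ as in $(*)$, and put $\mF_n=\mF_n^{x_j}$ for
$n\in I_j$. Given a nonempty open rectangle $V\times W$, fix $j$ such
that $V$ meets every member of $\mN(x_j)$. Some member of
$\bigcup_{n\in I_j}\mF_n$ has a second side that meets $W$, and this
member meets $V\times W$.

The last assertion follows by induction, starting from a one-point
space $Y$.
\end{proof}

\begin{example}
\label{ex.group}
There is a zero-dimensional Hausdorff ccc topological group $G$ of
cardinality $\aleph_1$ that has property $(*)$, and on which
$\One\uparrow\gfin(\mO,\mD)$.
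\end{example}

\begin{proof}
Let $\mI$ be the ideal of the subsets of $\w_1$ of order type less
than $\w^2$. Its members are countable, and we have:
\begin{equation}\tag{$\dagger$}
\parbox{0.82\textwidth}{if $A\in\mI$ and $(\alpha_i)_{i<\w^2}$ is a
strictly increasing sequence in $\w_1$, then
$A\cap[\alpha_i,\alpha_{i+1})=\emptyset$ for some $i<\w^2$.}
\end{equation}
Indeed, one point from each of these intervals would give a set of
order type $\w^2$.

Let $G$ be the set of all finite unions of intervals $[\alpha,\beta)$
with $\alpha\le\beta<\w_1$. Under symmetric difference, $G$ is an
abelian group of cardinality $\aleph_1$. Note that each $\alpha<\w_1$
includes only countably many elements of $G$. For $g\in G$ and
$A\in\mI$, put
$$[g,A]=\{h\in G:h\cap A=g\cap A\}.$$
The sets $[\emptyset,A]$ form a downward directed family of subgroups
with trivial intersection, and the sets $[g,A]$ are their cosets. So
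the latter form a clopen base for a Hausdorff group topology on $G$.

\begin{fact}
$\One\uparrow\gfin(\mO,\mD)$ on $G$.
\end{fact}

\begin{proof}
For $\xi<\w_1$, let $U_\xi=\{g\in G:\xi\notin g\}$. The elements of
$G$ are bounded in $\w_1$, so $\{U_\xi:\gamma\le\xi<\w_1\}$ is an open
cover of $G$ for each $\gamma<\w_1$. In each inning, \One{} plays this
cover for the least $\gamma$ that exceeds the indices of all the sets
taken by \Two{} so far.

Let $A$ be the set of all the indices used by \Two{} in such a play.
It is the union of a sequence of finite sets, each lying above the
previous ones. Hence its order type is at most $\w$, and $A\in\mI$.
Take $g\in G$ with $A\subseteq g$. Then $[g,A]$ is a nonempty open set
that misses $U_\xi$ for every $\xi\in A$.
\end{proof}

The remaining properties of $G$ follow from $(\dagger)$ and the next
lemma.

\begin{lemma}
\label{lem.patch}
Let $g,h\in G$, $A,B\in\mI$ and $\alpha<\beta<\w_1$. If
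$g\cap\alpha=h\cap\alpha$, $B\subseteq\beta$ and
$A\cap[\alpha,\beta)=\emptyset$, then $[g,B]\cap[h,A]\neq\emptyset$.
\end{lemma}

\begin{proof}
The element $(g\cap\beta)\cup(h\setminus\beta)$ of $G$ agrees with $g$
on $\beta$, and it agrees with $h$ outside $[\alpha,\beta)$.
\end{proof}

\begin{fact}
$G$ has property $(*)$.
\end{fact}

\begin{proof}
Let the families $\mN(g)$ be given. By shrinking their members, we may
assume that $\mN(g)=\{[g,B^g_n]:n\in\w\}$ with $B^g_n\in\mI$.
Recursively choose a strictly increasing sequence
$(\alpha_i)_{i<\w^2}$ in $\w_1$ such that
$B^g_n\subseteq\alpha_{i+1}$ whenever $g\subseteq\alpha_i$ and
$n\in\w$. The set
$$C=\{g\in G:g\subseteq\alpha_i\text{ for some }i<\w^2\}$$
is countable. Given a basic open set $[h,A]$, use $(\dagger)$ to find
$i$ with $A\cap[\alpha_i,\alpha_{i+1})=\emptyset$, and let
$g=h\cap\alpha_i\in C$. By Lemma \ref{lem.patch}, $[h,A]$ meets
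$[g,B^g_n]$ for every $n\in\w$.
\end{proof}

\begin{fact}
$G$ is ccc.
\end{fact}

\begin{proof}
Consider basic open sets $[g_\xi,A_\xi]$ for $\xi<\w_1$. For each
limit $\xi$ there is $\gamma_\xi<\xi$ such that $[\gamma_\xi,\xi)$ is
either included in $g_\xi$ or disjoint from it. By the pressing down
lemma, there is an uncountable set $E$ of limit ordinals on which the
ordinal $\gamma_\xi$, the set $g_\xi\cap\gamma_\xi$ and the
alternative that occurs are all constant. Thus
$g_\xi\cap\xi=g_\eta\cap\xi$ whenever $\xi<\eta$ are in $E$.

Choose a strictly increasing sequence $(\xi_i)_{i<\w^2}$ in $E$ with
$A_{\xi_i}\subseteq\xi_{i+1}$, and let $\eta\in E$ be above all its
terms. By $(\dagger)$, $A_\eta$ misses some $[\xi_i,\xi_{i+1})$. Then
$[g_{\xi_i},A_{\xi_i}]$ meets $[g_\eta,A_\eta]$, by Lemma
\ref{lem.patch}.
\end{proof}

The three facts establish Example \ref{ex.group}.
\end{proof}

A winning strategy for \One{} in $\gfin(\mO,\mD)$ also wins
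$\gone(\mO,\mD)$. In view of Proposition \ref{prop.product}, we
obtain:

\begin{corol}
Neither of the implications displayed in the Introduction can be
reversed, even for ccc topological groups all of whose finite powers
are weakly Rothberger.
\end{corol}

On a countable space \Two{} can cover the points one by one, so the
cardinality of $G$ cannot be lowered. A standard diagonalization shows
that its $\pi$-weight cannot be lowered either.

\begin{prop}
\label{prop.d}
The least $\pi$-weight of a weakly Menger space on which
$\One\uparrow\gfin(\mO,\mD)$ is $\mathfrak d$, and it is attained by
$G$.
\end{prop}

\begin{proof}
Let $X$ be weakly Menger with a $\pi$-base $\mathcal B$ of size less
than $\mathfrak d$, and let $\varphi$ be a strategy for \One. We
attach a position of the game to each $s\in{}^{<\w}\w$, starting with
the initial position. The cover played by $\varphi$ at the position
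attached to $s$ has a subfamily $\{U^s_m:m\in\w\}$ with dense union;
attach to $s^\frown(m)$ the position reached when \Two{} answers with
$\{U^s_j:j\le m\}$. For $V\in\mathcal B$, let $f_V(s)$ be the least
$m$ such that $V$ meets $U^s_m$. The set
$$K_V=\{b\in{}^\w\w:b(n)<f_V(b\rest n)\text{ for all }n\in\w\}$$
is compact, hence pointwise bounded. So some $b\in{}^\w\w$ belongs to
no $K_V$, and the play along $b$ is won by \Two.

To see that $G$ has weight at most $\mathfrak d$, it suffices to find
a cofinal subset of $\mI$ of that size. For each limit $\delta<\w_1$,
fix a sequence $0=\delta_0<\delta_1<\cdots$ cofinal in $\delta$ and
surjections $e^\delta_n:\w\to[\delta_n,\delta_{n+1})$. For $f$ in a
cofinal subset of ${}^\w\w$ of size $\mathfrak d$, let
$A_{\delta,f}=\{e^\delta_n(m):n\in\w,\ m\le f(n)\}$. These sets have
order type $\w$, and every set of order type $\w$ is included in one
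of them. So every member of $\mI$ is covered by finitely many of them
together with a finite set.
\end{proof}

\section{The difference between the two games in Lindel\"of spaces}

The covers played by \One{} in Example \ref{ex.group} have no
countable subcovers, and Theorem \ref{thm.bps}$(a)$ shows that no such
example can be Lindel\"of. One might therefore expect the Lindel\"of
property to suffice in Theorem \ref{thm.bps}$(b)$ as well. It does
not.

\begin{example}
\label{ex.lindelof}
There is a zero-dimensional, Lindel\"of, \v{C}ech-complete ccc space
that is weakly Rothberger, and on which $\One\uparrow\gone(\mO,\mD)$.
\end{example}

\begin{proof}
Let $P$ be the set of the infinite subsets of $\w$, with the Polish
topology it inherits as a $G_\delta$ subset of ${}^\w2$. The clopen
sets
$$[s]=\{x\in P:x\cap(\max s+1)=s\},$$
for nonempty finite $s\subseteq\w$, form a base for $P$. A \emph{gap}
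of a finite or infinite set $x\subseteq\w$ is an interval $[a,b)$ of
integers such that $a<b$ are consecutive elements of $x$.

Let $\mJ$ consist of the families $A$ of nonempty finite intervals of
$\w$ for which there is $k\in\w$ such that no integer belongs to more
than $k$ members of $A$. Then $\mJ$ is closed under finite unions. For
$A\in\mJ$, the set
$$V_A=\{x\in P:\text{no gap of $x$ belongs to }A\}$$
is closed in $P$, and $V_A\cap V_B=V_{A\cup B}$. Only finitely many
members of $A$ have a given left endpoint, so a nonempty finite set
with no gap in $A$ can always be end-extended to a larger one. Hence
\begin{equation}\tag{$\ddagger$}
[s]\cap V_A\neq\emptyset\quad\text{if and only if}\quad
\text{no gap of $s$ belongs to }A.
\end{equation}

Let $X_0$ be the set $P$ with the topology that has the sets
$[s]\cap V_A$ as a base. This topology refines that of $P$, and its
basic sets are closed in $P$; so it is Hausdorff and zero-dimensional.
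By $(\ddagger)$, two nonempty basic sets with the same $s$ meet.
Therefore $X_0$ is ccc.

We will show that $X_0$ is weakly Rothberger. Fix a sequence
$(\mU_n)_{n\in\w}$ of open covers of $X_0$. The next lemma makes
finitely many selections that a basic set $[s]\cap V_A$ can avoid only
if $A$ has many overlapping members.

\begin{lemma}
\label{lem.nest}
Let $s\subseteq\w$ be nonempty and finite, $k,m\in\w$ and $a>\max s$.
There are $b>a$, $m'\ge m$ and sets $U_n\in\mU_n$ for $m\le n<m'$ with
the following property. If $A\in\mJ$ is such that
\begin{itemize}
\item[$(i)$] $[s]\cap V_A$ is nonempty and misses $U_n$ for
$m\le n<m'$, and
\item[$(ii)$] $[\max s,c)\notin A$ for every $c\ge a$,
\end{itemize}
then some integer in $[a,b)$ belongs to at least $k$ members of $A$
that are included in $[a,b)$.
\end{lemma}

\begin{proof}
We fix $s$ and use induction on $k$, for all $m$ and $a$ at once. For
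$k=0$, take $b=a+1$ and $m'=m$.

Assume the statement for $k$, and let $m$ and $a$ be given. We set the
cover $\mU_m$ aside, and put $a_0=a$ and $m_0=m+1$. Given $a_i$ and
$m_i$, apply the inductive hypothesis to them to get $b_i>a_i$,
$m_{i+1}\ge m_i$ and sets $U_n$ for $m_i\le n<m_{i+1}$; then put
$a_{i+1}=b_i+1$. This recursion produces a point
$x=s\cup\{a_i:i\in\w\}$ of $X_0$. Choose $U_m\in\mU_m$ containing $x$.
There are $B\in\mJ$ and $j\ge1$ such that, for
$t=s\cup\{a_0,\dots,a_j\}$,
$$x\in[t]\cap V_B\subseteq U_m.$$
Let $b=a_j$ and $m'=m_j$. We keep the sets $U_n$ with $m\le n<m'$ and
discard the others.

Suppose that $A$ satisfies $(i)$ and $(ii)$. Then
$[t]\cap V_{A\cup B}\subseteq[s]\cap V_A\cap U_m=\emptyset$, so by
$(\ddagger)$ some gap of $t$ belongs to $A\cup B$. Being a gap of $x$,
it is not in $B$; so it is in $A$. It is not a gap of $s$, by $(i)$
and $(\ddagger)$, and it is not $[\max s,a_0)$, by $(ii)$. Thus
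$[a_i,a_{i+1})\in A$ for some $i<j$.

Since $m_{i+1}\le m'$ and $a_i\ge a$, the family $A$ satisfies $(i)$
and $(ii)$ for the $i$-th application of the inductive hypothesis.
Hence some integer in $[a_i,b_i)$ belongs to $k$ members of $A$ that
are included in $[a_i,b_i)$. The interval
$[a_i,a_{i+1})=[a_i,b_i+1)$ is a further member of $A$ containing this
integer, and all $k+1$ of them are included in $[a,b)$.
\end{proof}

\begin{fact}
\label{fact.X0}
$X_0$ is weakly Rothberger.
\end{fact}

\begin{proof}
List the countably many triples $(s,k,a)$ with $a>\max s$, and apply
Lemma \ref{lem.nest} to them in turn. Start with $m=0$, and let the
$m'$ of each application be the $m$ of the next. In this way at most
one set is selected from each $\mU_n$.

Let $[s]\cap V_A$ be nonempty. Take $k$ such that every integer
belongs to fewer than $k$ members of $A$, and take $a>\max s$ so large
that $(ii)$ holds. For the triple $(s,k,a)$ the conclusion of the
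lemma fails for $A$, so $(i)$ must fail too. That is, $[s]\cap V_A$
meets a selected set.
\end{proof}

We now enlarge $X_0$ to a Lindel\"of space. Let $K$ be the Stone space
of the algebra of clopen subsets of $X_0$. This is a zero-dimensional
compactification of $X_0$ to which every continuous two-valued
function extends, so the inclusion of $X_0$ in ${}^\w2$ extends to a
continuous map $f:K\to{}^\w2$. Put $X=f^{-1}[P]$. The space $X$ is a
$G_\delta$ in $K$, hence \v{C}ech-complete. It is a perfect preimage
of $P$, hence Lindel\"of. It is ccc and weakly Rothberger because its
dense subspace $X_0$ is.

\begin{fact}
\label{fact.gaps}
$\One\uparrow\gone(\mO,\mD)$ on $X$.
\end{fact}

\begin{proof}
For $a<b$, the set $W_{a,b}=\{x\in P:[a,b)\text{ is a gap of }x\}$ is
open in $P$, and $\{W_{a,b}:c\le a<b\}$ covers $P$ for each $c\in\w$.
In each inning, \One{} plays the preimage under $f$ of this cover,
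where $c=0$ at first and afterwards $c$ is the right endpoint $b$ of
the interval last chosen by \Two.

The intervals chosen during a play are pairwise disjoint, so they form
a family $A\in\mJ$. By $(\ddagger)$ applied to a singleton, $V_A$ is
nonempty. Take an open $O\subseteq X$ with $O\cap X_0=V_A$. For each
$[a,b)\in A$, the open set $O\cap f^{-1}[W_{a,b}]$ misses the dense
set $X_0$, so it is empty.
\end{proof}

This completes the verification of Example \ref{ex.lindelof}.
\end{proof}

By Theorem \ref{thm.bps}$(a)$, \One{} has no winning strategy in
$\gfin(\mO,\mD)$ on this space. So the two games differ on a
Lindel\"of weakly Rothberger space, which by Theorem \ref{thm.bps}
cannot happen on a Menger weakly Rothberger space as far as \One{} is
concerned.

\section{Some examples with a dense set of isolated points}

When the set $Z$ of isolated points is dense, a family of open sets
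belongs to $\mD$ exactly when it covers $Z$. The weak games are then
very close to the classical ones. Still, Hurewicz's theorem does not
carry over, even for first-countable spaces.

Recall that the \emph{Alexandroff duplicate} of a space $Y$ is the set
$Y\times2$, where the points of $Y\times\{1\}$ are isolated and the
basic neighbourhoods of $(y,0)$ are the sets
$(U\times2)\setminus\{(y,1)\}$, with $U$ an open neighbourhood of $y$.

\begin{example}
\label{ex.first}
There is a first-countable, zero-dimensional Hausdorff, weakly Menger
space with a dense set of isolated points on which
$\One\uparrow\gfin(\mO,\mD)$.
\end{example}

\begin{proof}
Let $W$ be the Alexandroff duplicate of the Cantor set, let $D$ be its
set of isolated points and let $C=W\setminus D$. We identify $\w_1$
with a subset of $D$. The product $Q=W\times W\times{}^\w W$ is
compact, Hausdorff, zero-dimensional and first-countable.

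Fix an injection $c:{}^\w\w_1\to D$. For $z\in{}^\w\w_1$, put
$$\rho(z)=\sup_{n\in\w}(z(n)+1)\qquad\text{and}\qquad
\hat z=(\rho(z),c(z),z)\in Q.$$
Let $Z$ be the set of all the points $\hat z$. For $\alpha<\w_1$ and
$n\in\w$, define
\begin{align*}
K_\alpha&=\bigl(\{\alpha\}\times C\times{}^\w(C\cup\alpha)\bigr)
\cup\{\hat z:\rho(z)=\alpha\},\\
F_n&=\{(u,v,w)\in Q:u,v,w(n)\in C\}.
\end{align*}
Each $F_n$ is closed in $Q$, and so is each $K_\alpha$. Indeed,
$K_\alpha$ is included in the closed set
$\{\alpha\}\times W\times{}^\w(C\cup\alpha)$; a point of this set
outside $K_\alpha$ has an isolated second coordinate, and at most one
point of $K_\alpha$ has that second coordinate. Our space is
$$X=\overline Z\cap\Bigl(\bigcup_{\alpha<\w_1}K_\alpha\cup
\bigcup_{n\in\w}F_n\Bigr),$$
where the closure is taken in $Q$. The set $Z$ is dense in $X$. Each
$\hat z$ is isolated, since it is the only point of $X$ with second
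coordinate $c(z)$.

Let $(\mU_n)_{n\in\w}$ be covers of $X$ by open subsets of $Q$. Choose
a finite $\mF_{2n}\subseteq\mU_{2n}$ covering the compact set
$\overline Z\cap F_n$. As $E$ ranges over the finite subsets of $D$,
the compact sets
$$\{(u,v,w)\in\overline Z:u,v,w(n)\notin E\}$$
are downward directed, with intersection $\overline Z\cap F_n$. So
$\mF_{2n}$ covers one of them, say the one given by $E_n$. Let
$E=\bigcup_{n\in\w}E_n$. Choose $\delta<\w_1$ such that
$E\cap\w_1\subseteq\delta$ and $\rho(z)\le\delta$ whenever
$c(z)\in E$. If $\rho(z)>\delta$, then $z(n)\ge\delta$ for some $n$;
none of $\rho(z)$, $c(z)$, $z(n)$ is in $E$, and so $\mF_{2n}$ covers
$\hat z$. The other points of $Z$ lie in the countably many compact
sets $\overline Z\cap K_\alpha$ with $\alpha\le\delta$, and we cover
these with finite subfamilies of the covers of odd index. Thus $X$ is
weakly Menger.

For the game, consider the open sets
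$$O_\alpha=\{(u,v,w)\in X:u=\alpha\}\quad\text{and}\quad
O_{n,\xi}=\{(u,v,w)\in X:w(n)\neq\xi\},$$
where $\alpha,\xi<\w_1$ and $n\in\w$. During the play, \One{} builds
finite sequences $\emptyset=t_0\subsetneq t_1\subsetneq\cdots$ of
countable ordinals. Let $z_i$ be $t_i$ followed by infinitely many
zeros. In inning $i$, \One{} plays
$$\{O_\alpha:\alpha<\w_1\}\cup\{O_{n,z_i(n)}:n\in\w\}.$$
This is a cover, as $X\cap K_\alpha\subseteq O_\alpha$ and
$X\cap F_n\subseteq O_{n,z_i(n)}$. The answer of \Two{} is given by
finitely many indices $\alpha$ and finitely many indices $n$. \One{}
takes $\beta<\w_1$ above the former, takes $N\in\w$ above the latter
and above the length of $t_i$, and puts
$t_{i+1}=(z_i\rest N)^\frown(\beta)$.

Let $z=\bigcup_{i\in\w}t_i$. For the indices used in inning $i$ we
have $\rho(z)>\alpha$ and $z(n)=z_i(n)$. So the isolated point
$\hat z$ is never covered, and \One{} wins.
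\end{proof}

For Pawlikowski's theorem the situation is different. Recall that a
metric space has \emph{strong measure zero} if, for every sequence of
positive reals $\varepsilon_n$, it can be covered by sets $E_n$ of
diameter at most $\varepsilon_n$. \emph{Borel's conjecture} says that
all such subsets of $\mathbb R$ are countable. It is consistent with
ZFC \cite{laver}, and it implies that every separable metric space of
strong measure zero is countable \cite{carlson}.

\begin{thm}
\label{thm.indep}
The following statement holds under Borel's conjecture and fails under
the Continuum Hypothesis: $\One\not\,\uparrow\gone(\mO,\mD)$ on every
weakly Rothberger Tychonoff space with a dense set of isolated points.
\end{thm}

\begin{proof}
Assume Borel's conjecture. Let $X$ be a nonempty space as in the
statement, $Z$ its set of isolated points and $\varphi$ a strategy for
\One. Again we attach a position to each $s\in{}^{<\w}\w$. Since $X$
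is Tychonoff and weakly Lindel\"of, there are cozero sets $V^s_m$,
$m\in\w$, that cover $Z$, each included in a member $U^s_m$ of the
cover played by $\varphi$ at the position attached to $s$. Attach to
$s^\frown(m)$ the position reached when \Two{} answers with $U^s_m$.

Choose continuous functions $f^s_m:X\to[0,1]$ with
$V^s_m=\{x:f^s_m(x)>0\}$, and let $f$ be the map into the Hilbert cube
that has these coordinates. Apply $\sone(\mO,\mD)$ to the preimages of
open covers of the cube of mesh at most $\varepsilon_n$. The selected
sets cover $Z$, which shows that $f[Z]$ has strong measure zero. Hence
$f[Z]=\{f(z_n):n\in\w\}$ for some $z_n\in Z$. Recursively choose
$b\in{}^\w\w$ with $z_n\in V^{b\rest n}_{b(n)}$. Membership of a point
$x$ in $V^s_m$ depends only on $f(x)$, so \Two{} covers $Z$ in the
play along $b$.

Now assume the Continuum Hypothesis, and recall the notation of
Example \ref{ex.lindelof}. List the nonempty sets $[s]\cap V_A$ as
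$\{Q_\alpha:\alpha<\w_1\}$, and list the sequences of covers of $P$ by
sets of the form $[s]$ as $\{(\mU^\alpha_n)_{n\in\w}:\alpha<\w_1\}$.
By Fact \ref{fact.X0}, there are $U^\alpha_{2n}\in\mU^\alpha_{2n}$
whose union $O_\alpha$ is dense in $X_0$. Each $Q_\alpha$ is closed in
$P$, and its relatively open subsets are open in $X_0$. So every
$O_\beta\cap Q_\alpha$ is open and dense in the Polish space
$Q_\alpha$, and the Baire category theorem gives
$$z_\alpha\in Q_\alpha\cap\bigcap_{\beta\le\alpha}O_\beta.$$
Let $Z=\{z_\alpha:\alpha<\w_1\}$. For each $\alpha$, choose sets
$U^\alpha_{2n+1}\in\mU^\alpha_{2n+1}$ covering
$\{z_\beta:\beta<\alpha\}$. Then $\{U^\alpha_n:n\in\w\}$ covers $Z$.

Let $Y=(P\times\{0\})\cup(Z\times\{1\})$, as a subspace of the
Alexandroff duplicate of $P$. It is Tychonoff. Since $Z$ is dense in
$P$ and $P$ has no isolated points, $Z\times\{1\}$ is dense in $Y$.
Given an open cover of $Y$, consider the sets $[s]$ such that one
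member of the cover contains all but at most one point of
$([s]\cap Z)\times\{1\}$; these sets cover $P$. So, from a sequence of
open covers of $Y$, one selection from each cover of even index
suffices to cover all but countably many points of $Z\times\{1\}$. The
covers of odd index take care of the rest. Thus $Y$ is weakly
Rothberger.

Finally, let \One{} follow the strategy of Fact \ref{fact.gaps}, with
the projection of $Y$ onto $P$ in place of $f$. If $A\in\mJ$ is the
family of the intervals chosen by \Two, then there is
$z\in Z\cap V_A$, and the isolated point $(z,1)$ is left uncovered.
\end{proof}

Some separation is essential in Theorem \ref{thm.indep}, as the next
example shows. It also applies to the other weakening studied in
\cite{bps}. A space is \emph{almost Rothberger} if one member can be
selected from each of countably many given open covers so that the
closures of the selected sets cover the space. This implies
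$\sone(\mO,\mD)$, and for regular spaces it is the Rothberger
property.

\begin{example}
\label{ex.almost}
There is an almost Rothberger Hausdorff space with a dense set of
isolated points on which $\One\uparrow\gfin(\mO,\mD)$.
\end{example}

\begin{proof}
Let $Z$ be the family of the subsets of $\w_1$ that have order type
$\w$ and contain $0$. For limit $\alpha<\w_1$, let
$Z_\alpha=\{z\in Z:\sup z=\alpha\}$. The space $X$ consists of the
points of $Z$, which are isolated, together with new points $x_\xi$
for $\xi<\w_1$ and $y_\alpha$ for limit $\alpha<\w_1$. Their basic
neighbourhoods are
\begin{align*}
N(\xi,\gamma)&=\{x_\xi\}\cup\{z\in Z:\xi\in z,\
z\cap(\xi,\gamma)=\emptyset\}&&(\xi<\gamma<\w_1),\\
M(\alpha,E)&=\{y_\alpha\}\cup(Z_\alpha\setminus E)
&&(E\subseteq Z_\alpha\text{ countable}).
\end{align*}
All of them meet $Z$. If $\xi<\eta$, then $N(\xi,\eta+1)$ misses
$N(\eta,\eta+1)$; and $N(\xi,\gamma)$ misses $Z_\alpha$ when
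$\gamma\ge\alpha$. It follows that $X$ is Hausdorff.

Fix open covers $(\mU_n)_{n\in\w}$, and call a set \emph{small} if it
is included in a member of each $\mU_n$. Countable intersections of
neighbourhoods of a point are neighbourhoods, so there are small sets
$N(\xi,\gamma_\xi)$ and $M(\alpha,E_\alpha)$ for all $\xi$ and
$\alpha$. Take a limit $\delta<\w_1$ with $\gamma_\xi\le\delta$ for
all $\xi<\delta$. The sets
$$N(\xi,\delta)\ \ (\xi<\delta),\qquad
M(\alpha,E_\alpha)\ \ (\alpha\le\delta),\qquad
\{z\}\ \ (z\in E_\alpha,\ \alpha\le\delta)$$
are small and countable in number, so it suffices to see that their
closures cover $X$. If $\sup z>\delta$, then $z\cap\delta$ is finite
and nonempty, and $z\in N(\max(z\cap\delta),\delta)$. The only points
outside the listed sets are therefore the $x_\eta$ with
$\eta\ge\delta$ and the $y_\alpha$ with $\alpha>\delta$. These are in
the closure of $N(0,\delta)$: this set shares the point
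$\{0,\eta,\gamma,\gamma+1,\dots\}$ with $N(\eta,\gamma)$, and it
contains uncountably many points of $Z_\alpha$.

In the game, \One{} builds finite sets
$\{0\}=s_0\subseteq s_1\subseteq\cdots$. In inning $n$, with
$\mu=\max s_n$, \One{} plays the cover consisting of all the sets
$N(\xi,\max\{\xi,\mu\}+\w)$ and all the sets $M(\alpha,\emptyset)$.
The answer of \Two{} involves finitely many indices $\xi$ and
$\alpha$. \One{} picks $\mu'\in(\mu,\mu+\w)$ different from these
indices, picks $\mu''>\mu'$ above all of them, and puts
$s_{n+1}=s_n\cup\{\mu',\mu''\}$.

Let $z=\bigcup_{n\in\w}s_n\in Z$, and consider the sets taken in
inning $n$. We have $z\notin M(\alpha,\emptyset)$, because
$\sup z>\mu''>\alpha$. If an index $\xi$ used in this inning belongs
to $z$, then $\xi\in s_n$, and so $\mu'\in z\cap(\xi,\mu+\w)$. Hence
$z$ is in none of the sets taken.
\end{proof}

This also settles the matter raised in \cite[Remark 3.7]{mm}. A
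\emph{convergence} $L$ on a set $Y$ assigns a set of limits to each
filter on $Y$, so that finer filters keep all limits and the principal
ultrafilter at $y$ converges to $y$. An \emph{$L$-cover} is a family
of subsets of $Y$ that contains a member of each convergent filter.
Let $\mathcal C_L$ be the collection of the $L$-covers and
$\mathrm{Cov}(Y)$ that of all covers of $Y$.

\begin{corol}
There is a convergence space $(Y,L)$ that satisfies
$\sone(\mathcal C_L,\mathrm{Cov}(Y))$ and on which
$\One\uparrow\gfin(\mathcal C_L,\mathrm{Cov}(Y))$.
\end{corol}

\begin{proof}
Take $X$ and $Z$ from Example \ref{ex.almost}, and let
$Y=Z\cup\{\infty\}$. Each principal ultrafilter converges to its
point. In addition, a filter converges to $\infty$ if, for some
$x\in X$, it contains $O\cap Z$ for every neighbourhood $O$ of $x$.

Given an $L$-cover, the open subsets of $X$ whose trace on $Z$ is
included in one of its members cover $X$. So, from a sequence of
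$L$-covers, we can use the first to cover $\infty$ and single
selections from the others to cover $Z$. In the game, \One{} follows
the strategy of Example \ref{ex.almost}, replacing each open cover
$\mU$ with the $L$-cover $\{U\cap Z:U\in\mU\}\cup\{\{\infty\}\}$.
\end{proof}

The table records, for each class of spaces considered, whether the
selection property rules out a winning strategy for \One{} in the
corresponding game.

\begin{center}
\begin{tabular}{l|c|c}
 & $\sfin(\mO,\mD)$ & $\sone(\mO,\mD)$\\ \hline
Menger spaces & yes (\ref{thm.bps}) & yes (\ref{thm.bps})\\
Lindel\"of Tychonoff spaces & yes (\ref{thm.bps})
 & no (\ref{ex.lindelof})\\
ccc topological groups & no (\ref{ex.group}) & no (\ref{ex.group})\\
Tychonoff, isolated points dense & no (\ref{ex.first})
 & independent (\ref{thm.indep})\\
Hausdorff, isolated points dense & no (\ref{ex.almost})
 & no (\ref{ex.almost})
\end{tabular}
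\end{center}

\section{Further directions and open problems}

A paracompact Hausdorff weakly Lindel\"of space is Lindel\"of, so
Theorem \ref{thm.bps}$(a)$ applies to paracompact Hausdorff spaces. We
do not know what happens between paracompactness and complete
regularity.

\begin{prob}
Is there a normal Hausdorff weakly Menger space on which
$\One\uparrow\gfin(\mO,\mD)$?
\end{prob}

The group in Example \ref{ex.group} is ccc, and the space in Example
\ref{ex.first} is first-countable. Neither construction seems to give
both properties.

\begin{prob}
Is there a first-countable ccc Tychonoff weakly Menger space on which
$\One\uparrow\gfin(\mO,\mD)$?
\end{prob}

The space obtained from the Continuum Hypothesis in Theorem
\ref{thm.indep} is first-countable. By the same theorem, a positive
answer to our last problem cannot rely on a dense set of isolated
points.

\begin{prob}
Is there, in ZFC, a first-countable Tychonoff weakly Rothberger space
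on which $\One\uparrow\gone(\mO,\mD)$?
\end{prob}

\end{document}
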